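\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}

\DeclareMathOperator{\Confdim}{Confdim}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\lev}{lev}
\newcommand{\bdry}{\partial_\infty}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\oZ}{\overline{Z}}

\title[Conformal dimension and elementary splittings]{A short proof of the
Carrasco--Mackay theorem on conformal dimension and elementary splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carrasco and Mackay computed the Ahlfors regular conformal dimension of the
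boundary of a hyperbolic group that splits over elementary subgroups, in terms
of the vertex groups. We give a short proof of their theorem. It uses test
functions that are constant on all but finitely many vertex spaces, needs no
induction on scales, and treats finite and two-ended edge groups together.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Overview}
The (Ahlfors regular) conformal dimension $\Confdim X$ of a metric space $X$ is
the infimum of those $Q$ for which $X$ is quasisymmetric to an Ahlfors
$Q$-regular space. It is a variant, due to Bourdon and Pajot \cite{BP03}, of an
invariant of Pansu \cite{Pan89}. Applied to the boundary $\bdry G$ of a Gromov
hyperbolic group, it gives a quasi-isometry invariant of $G$; see \cite{MT10}
for background.

The purpose of this paper is to give a simpler proof of the following theorem.
A group is \emph{elementary} if it is finite or two-ended, and, as in
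\cite{CM22}, graphs of groups have finite underlying graph.

\begin{theorem}[Carrasco--Mackay {\cite[Theorem 1.1]{CM22}}]\label{thm:main}
Let $G$ be a hyperbolic group which is not virtually free. If $G$ is the
fundamental group of a graph of groups with elementary edge groups and with
vertex groups $\{G_i\}$, then
\[
 \Confdim\bdry G=\max\Big(\{1\}\cup\{\Confdim\bdry G_i: G_i\text{ infinite}\}\Big).
\]
\end{theorem}

Carrasco and Mackay use this formula to determine the hyperbolic groups without
$2$-torsion that have conformal dimension one, which answers a question of Bonk
and Kleiner \cite{BK05}. Two special cases were known earlier: that of finite
edge groups (see \cite[Remark 1.1]{Car14}), and that of boundaries with well
spread local cut points, due to Keith--Kleiner (unpublished) and Carrasco
\cite{Car14}. We know of no previous proof of the general case other than the
one in \cite{CM22}.

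The content of the theorem is the upper bound. Like \cite{CM22}, we obtain it
from the description of conformal dimension by combinatorial modulus, due to
Keith--Kleiner and Carrasco \cite{Car13}. This is the only substantial external
input to the upper bound, and no result of \cite{CM22} is used. The weights in
\cite{CM22} are products of deformations of all the vertex limit sets visible
at a given scale, and both their admissibility and their volume are controlled
by inductions with uniform constants. Here we fix a finite part of the
Bass--Serre tree before letting the scale go to zero. The constructions at
different vertices then need no uniformity, and admissibility is the triangle
inequality. We also need neither the tree of cylinders nor a separate theorem
for finite edge groups.

\subsection{Idea of proof and an example}
Let $G$ be the double of a closed hyperbolic surface group along a primitive
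filling geodesic, the motivating example of \cite{CM22}. Its boundary is made
of circles, attached to one another along pairs of points in the pattern of the
Bass--Serre tree. Given $p>1$, we want functions on $\bdry G$ that distinguish
distant points and have small $p$-energy at all fine scales.

Take a Lipschitz function on one circle, in its round metric. As $p>1$, its
energy on that circle tends to zero with the scale. The rest of the boundary
consists of pieces attached along pairs $\Lambda_e$. Extend the function by a
\emph{constant} over each piece. This creates a jump, of size $J_e$ say, at one
of the two points of $\Lambda_e$. At any scale a point is seen by boundedly
many balls, so the whole piece costs at most a fixed multiple of $J_e^p$,
however complicated it is. Moreover $\sum_e J_e^p<\infty$, so all but finitely
many pieces together cost as little as we like.

For each of the remaining pieces, extend the function continuously over the
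first circle in the piece, and average this extension over many powers of an
element fixing $\Lambda_e$. The values on $\Lambda_e$ do not change, while the
jumps at the other pairs in that circle become small in $\ell^p$. Now extend by
constants, and stop.

Several ingredients come from earlier work. Bourdon and Kleiner
\cite[Theorem 3.8]{BoK15} bound conformal dimension using continuous functions
with $p$-summable differential; Proposition~\ref{prop:criterion} is a variant
of their criterion that permits jumps. Extension by constants away from a
vertex space is used in \cite{Bou04,BoK15}, for functions that are constant on
the adjacent edge spaces. The construction in Lemma~\ref{lem:dense} is that of
Elek \cite{Ele97} and Bourdon--Pajot \cite{BP03}. Weights concentrated at cut
points appear in the proof of \cite[Theorem 1.2]{Car14}. That proof and
\cite{CM22} both gain a factor $m^{1-p}$ by spreading weight evenly over $m$
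nested annuli, and our averaging is a group-theoretic form of this device. What
we add is the observation that a $p$-summable family of jumps can be left in
place, so that only finitely many jumps have to be repaired.

\subsection{Outline of paper}
Section~\ref{sec:splittings} sets up a model graph for the splitting. In
Section~\ref{sec:modulus} we deduce Theorem~\ref{thm:main} from an
approximation statement, Theorem~\ref{thm:approx}. Section~\ref{sec:vertex}
constructs functions on a single vertex space, and Section~\ref{sec:energy}
assembles them to prove Theorem~\ref{thm:approx}.

\subsection{Notation}
We write $s\preceq t$ for $s\le Ct$, $s\asymp t$ for $s\preceq t\preceq s$, and
$s\approx t$ for $|s-t|\le C$. The constant $C$ may change from line to line.
For a real function $f$ we put $\osc(f,A)=\sup_{x,y\in A}|f(x)-f(y)|$, with
$\osc(f,\emptyset)=0$. A graph is identified with its vertex set, and an edge
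with its set of endpoints.

\section{Graphs of groups and their boundaries}\label{sec:splittings}

From now on $G$ is as in Theorem~\ref{thm:main}. In this section we describe a
graph on which $G$ acts, and record three facts about its edge spaces.

\subsection{The model graph}
Let $T$ be the Bass--Serre tree. An oriented edge $e$ of $T$ goes from $e_-$ to
$e_+$, and its reverse is $\bar e$. For a subtree $S$, let $\partial S$ be the
set of oriented edges $e$ with $e_-\in S$ and $e_+\notin S$. The edge
stabilizers $G_e$ are elementary, hence quasiconvex. Therefore the vertex
stabilizers $G_v$ are quasiconvex \cite[Proposition 1.2]{Bow98}, and in
particular finitely generated and hyperbolic.

We use the usual tree of spaces, in the form of a graph $Z$. Let
$v_1,\dots,v_s$ represent the orbits of vertices of $T$. The vertex set of $Z$
is $G\times\{1,\dots,s\}$, and it projects to $T$ by $\pi(g,i)=gv_i$. Join
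$(g,i)$ to $(gt,i)$ for $t$ in a fixed finite generating set of $G_{v_i}$. For
one edge $e$ from each orbit of unoriented edges of $T$, join one point of
$\pi^{-1}(e_-)$ to one point of $\pi^{-1}(e_+)$, and add all $G$-translates of
this edge. Then $Z$ is connected and of bounded degree, and $G$ acts on it
properly and cocompactly. So $Z$ is hyperbolic, and $X:=\bdry Z$ is
quasisymmetric to $\bdry G$. Let $\oZ=Z\cup X$ be the usual compactification.

The \emph{vertex space} $Z_v=\pi^{-1}(v)$ is a $G_v$-orbit. Its closure is
$\oZ_v=Z_v\cup\Lambda_v$, where the limit set $\Lambda_v\subset X$ is
quasisymmetric to $\bdry G_v$. An edge of $Z$ lies \emph{above $e$} if it joins
$Z_{e_-}$ to $Z_{e_+}$. The \emph{edge space} $Z_e$ is the set of endpoints in
$Z_{e_-}$ of the edges above $e$. It is a $G_e$-orbit, and its limit set
$\Lambda_e$ satisfies
\[
 \Lambda_e=\Lambda_{\bar e}\subset\Lambda_{e_-}\cap\Lambda_{e_+}.
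\]
If $G_e$ is finite then $\Lambda_e=\emptyset$. Otherwise $\Lambda_e$ consists
of the two fixed points of any infinite order element of $G_e$.

As $T$ has finitely many orbits of edges, the edge spaces are uniformly
quasiconvex. Indeed, each $Z_e$ either is uniformly bounded or lies at
uniformly bounded Hausdorff distance from any geodesic line joining the points
of $\Lambda_e$. Since $Z$ has bounded degree, each vertex lies in $Z_e$ for
boundedly many $e$. Finally, let $U_e\subset Z$ be the union of the vertex
spaces on the same side of $e$ as $e_+$.

\subsection{Metric estimates}
Write $|x-y|$ for the distance in $Z$. Fix $o\in Z$, put $|x|=|x-o|$, and
define the \emph{level} of $A\subset Z$ to be $\lev A=\min_{x\in A}|x|$. Let
$(\cdot|\cdot)$ be the Gromov product on $\oZ$ based at $o$, and give $X$ a
visual metric $d(\xi,\eta)\asymp a^{-(\xi|\eta)}$, where $a>1$. For each
$z\in\oZ$ fix a geodesic $n\mapsto z(n)$ from $o$ to $z$. We use the following
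standard consequences of tree approximation \cite[Chapters 2 and 7]{GH90}: for
$x,y,z\in\oZ$,
\begin{gather}
 (x|z)\ge\min\{(x|y),(y|z)\}-C,\label{eq:hyp}\\
 |y(n)-z(n)|\approx 2\max\{0,\,n-(y|z)\}
 \quad\text{whenever $y(n)$ and $z(n)$ are defined.}\label{eq:rays}
\end{gather}
Also, for $x,y\in Z$ the product $(x|y)$ is within a constant of the distance
from $o$ to a geodesic $[x,y]$. Hence
\begin{equation}\label{eq:qc}
 (x|y)\ge\lev A-K-C\quad\text{if $A\subset Z$ is $K$-quasiconvex and $x,y\in A$.}
\end{equation}

\begin{lemma}\label{lem:edges}
\leavevmode
\begin{enumerate}
\item There exists $N\geq 1$ so that, for all $e$ and $n$, at most $N$ edges of
level $n$ lie above $e$.
\item A two-point subset of $X$ equals $\Lambda_e$ for only finitely many $e$.
\item For each continuous $\phi:\oZ\to\R$ there is a finite subtree
$S\subset T$ with $\osc(\phi,Z_e\cup U_e)\le\frac12$ for all $e\in\partial S$.
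\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is clear when $G_e$ is finite. Otherwise let $\gamma$ be a geodesic
line joining the points of $\Lambda_e$, with $\gamma(0)$ closest to $o$. Then
$|\gamma(t)|\approx|\gamma(0)|+|t|$. So an edge of level $n$ above $e$ is at
uniformly bounded distance from one of the points
$\gamma(\pm(n-|\gamma(0)|))$.

(2) All edge spaces with the given limit set meet one ball, centred on a
geodesic line joining the two points. A ball meets $Z_e$ for only finitely
many $e$.

(3) By compactness of $\oZ$, we have $|\phi(x)-\phi(y)|\le\frac12$ once $(x|y)$
is large enough. A path can leave and re-enter $Z_e\cup U_e$ only through
$Z_e$, so the sets $Z_e\cup U_e$ are uniformly quasiconvex. Let $S$ be the
image under $\pi$ of the closed ball of radius $D$ about $o$. Then
$\lev(Z_e\cup U_e)\ge D-1$ for $e\in\partial S$, and \eqref{eq:qc} gives the
claim for large $D$.
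\end{proof}

\section{Conformal dimension, modulus and energy}\label{sec:modulus}

In this section we reduce Theorem~\ref{thm:main} to finding functions of small
energy on $Z$. The reduction makes no use of the splitting.

Since $G$ is non-elementary, $X$ is Ahlfors regular of positive dimension
\cite{Coo93}, and so it is doubling and uniformly perfect. Choose maximal
$a^{-n}$-separated sets $X_n\subset X$, $n\ge0$, with $X_n\subset X_{n+1}$.
Make $X_n$ a graph by joining distinct points $\xi,\eta$ when $B(\xi,3a^{-n})$
meets $B(\eta,3a^{-n})$. For $\zeta\in X_n$ and $k\ge0$, let
$\Gamma(\zeta,n,k)$ be the family of paths in $X_{n+k}$ that start in
$B(\zeta,a^{-n})$ and end outside $B(\zeta,2a^{-n})$. A weight
$\rho:X_{n+k}\to[0,\infty)$ is \emph{admissible} if its sum over the vertices
of each such path is at least $1$. Put
\[
 \Mod_p\Gamma(\zeta,n,k)=\inf_{\rho\text{ admissible}}\ \sum_{\xi\in X_{n+k}}\rho(\xi)^p,
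 \qquad
 M_{p,k}=\sup_{n\ge0,\ \zeta\in X_n}\Mod_p\Gamma(\zeta,n,k).
\]

\begin{theorem}[Keith--Kleiner, Carrasco {\cite[Theorem 1.3]{Car13}}]\label{thm:kkc}
For every compact, doubling, uniformly perfect metric space $X$,
\[
 \Confdim X=\inf\Big\{p>0:\liminf_{k\to\infty}M_{p,k}=0\Big\}.
\]
\end{theorem}

For this formulation, in which $a>1$ is arbitrary, see
\cite[Theorem 1.2 and Lemma 1.3]{Mur23}. Note that $X$ need not be connected.

Given $p\ge1$, we define the \emph{energy at level $n$} and the \emph{energy at
infinity} of a function $f:Z\to\R$ by
\[
 \cE_n(f)=\sum_{\substack{A\text{ an edge of }Z\\ \lev A=n}}\osc(f,A)^p,
 \qquad \cE(f)=\limsup_{n\to\infty}\cE_n(f).
\]
We do not ask that $f$ extend continuously to $X$.

\begin{proposition}\label{prop:criterion}
Let $p\ge 1$. Suppose that for every continuous $\phi:\oZ\to\R$ and every
$\epsilon>0$ there is $f:Z\to\R$ with $|f-\phi|\le1$ on $Z$ and
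$\cE(f)\le\epsilon$. Then $\Confdim X\le p$.
\end{proposition}

\begin{proof}
\emph{Step 1: moving an annulus to the base point.}
Given $n,k\ge0$ and $\zeta\in X_n$, choose $g\in G$ taking $\zeta(n)$ to within
uniformly bounded distance of $o$. Define
\[
 W=X_{n+k}\cap B(\zeta,8a^{-n}),\qquad q:W\to Z,\quad q(\xi)=g\cdot\xi(n+k).
\]
There is an integer $R$, independent of $n,k,\zeta$, so that for
$\xi,\eta\in W$:
\begin{enumerate}
\item[(a)] $k-R\le|q(\xi)|\le k+R$;
\item[(b)] $q$ is at most $R$-to-one;
\item[(c)] if $\xi$ and $\eta$ are adjacent, then $|q(\xi)-q(\eta)|\le R$;
\item[(d)] if $d(\xi,\eta)\ge a^{-n}$, then $(q(\xi)|q(\eta))\le R$.
\end{enumerate}
All four follow from \eqref{eq:rays}. For (a), $(\xi|\zeta)\ge n-C$, so
$\xi(n)$ is at bounded distance from $\zeta(n)$. For (b), $q(\xi)=q(\eta)$
forces $d(\xi,\eta)\preceq a^{-n-k}$, and $X$ is doubling. In (c) we have
$(\xi|\eta)\ge n+k-C$. In (d) we have $(\xi|\eta)\le n+C$, so
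$|q(\xi)-q(\eta)|\ge2k-C$, while $|q(\xi)|\approx|q(\eta)|\approx k$.

\smallskip
\emph{Step 2: test functions.}
Let $F=\{(x,y)\in Z\times Z: x\ne y,\ (x|y)\le R\}$. The closure of $F$ in
$\oZ\times\oZ$ is compact and misses the diagonal. So there are continuous
functions $\phi_1,\dots,\phi_m$ on $\oZ$ with
$\max_j|\phi_j(x)-\phi_j(y)|\ge3$ for all $(x,y)\in F$. Given $\epsilon>0$,
apply the hypothesis to each $\phi_j$. We get functions $f_j$ with
$\cE(f_j)\le\epsilon$ and
\begin{equation}\label{eq:separate}
 \max_j|f_j(x)-f_j(y)|\ge1\quad\text{for all }(x,y)\in F.
\end{equation}

\smallskip
\emph{Step 3: the weight.}
Let $k>2R$. Set $\rho=0$ off $W$, and for $\xi\in W$ set
\[
 \rho(\xi)=\sum_{j=1}^m\sum_A\osc(f_j,A),
\]
where $A$ runs over the edges in the closed ball of radius $R$ about $q(\xi)$.
Stopping a path of $\Gamma(\zeta,n,k)$ when it first leaves $B(\zeta,2a^{-n})$
and erasing loops, we obtain a simple path $\xi_0,\dots,\xi_l$ in $W$ with
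$d(\xi_0,\xi_l)\ge a^{-n}$. By (d) and (a),
$(q(\xi_0)|q(\xi_l))\le R<|q(\xi_0)|$, so $(q(\xi_0),q(\xi_l))\in F$. By (c)
and \eqref{eq:separate},
\[
 \sum_{i<l}\rho(\xi_i)\ge\max_j\sum_{i<l}|f_j(q(\xi_i))-f_j(q(\xi_{i+1}))|\ge1.
\]
Thus $\rho$ is admissible.

Each $\rho(\xi)$ is a sum of boundedly many terms. By (b), an edge $A$ occurs
for boundedly many $\xi$, and by (a) it occurs only if $|\lev A-k|\le2R$. Hence
\[
 \sum_\xi\rho(\xi)^p\le C\sum_{j=1}^m\ \sum_{|i-k|\le2R}\cE_i(f_j),
\]
where $C$ and $m$ do not depend on $n,k,\zeta$ or $\epsilon$. It follows that
$\limsup_kM_{p,k}\le Cm(4R+1)\epsilon$. As $\epsilon$ is arbitrary,
$M_{p,k}\to0$, and Theorem~\ref{thm:kkc} applies.
\end{proof}

The next two sections prove the following statement.

\begin{theorem}\label{thm:approx}
Suppose that $p>1$, and that $p>\Confdim\bdry G_i$ for each infinite vertex
group $G_i$. Then for every continuous $\phi:\oZ\to\R$ and every $\epsilon>0$
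there is $f:Z\to\R$ with $|f-\phi|\le1$ on $Z$ and $\cE(f)\le\epsilon$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:approx} and Proposition~\ref{prop:criterion} give the upper
bound.

The lower bound is standard. Since $G$ is not virtually free, its
Stallings--Dunwoody decomposition \cite{Dun85} has a one-ended vertex group,
which is quasiconvex. So $X$ contains a non-degenerate continuum, and
$\Confdim X\ge1$. A two-ended $G_i$ contributes $0$ to the maximum. If $G_i$ is
non-elementary, then $\bdry G_i$ embeds quasisymmetrically in $X$, and both
spaces are compact, doubling and uniformly perfect. For such spaces $\Confdim$
equals the conformal Assouad dimension \cite[Proposition 2.2.6]{MT10}, which is
monotone under inclusion. Hence $\Confdim\bdry G_i\le\Confdim X$.
\end{proof}

\section{Functions on a vertex space}\label{sec:vertex}

For the rest of the paper $p$ is as in Theorem~\ref{thm:approx}. In this
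section we fix a vertex $v$ of $T$, and all constants may depend on $v$.

Let $\cA_v$ be the family made up of the edges of $Z_v$ and of the sets $Z_e$,
one for each $e$ with $e_-=v$. Its members are uniformly quasiconvex, and each
point of $Z_v$ lies in boundedly many of them. Define
\[
 \cF_v=\Big\{f:\oZ_v\to\R\text{ continuous}:\sum_{A\in\cA_v}\osc(f,A)^p<\infty\Big\}.
\]
This is an algebra containing the constants. It is preserved by the action of
$G_v$, and by composition with Lipschitz maps $\R\to\R$. The bound on the
conformal dimension of the vertex groups is used only to show that $\cF_v$ is
large.

\begin{lemma}\label{lem:dense}
Let $\phi:\oZ_v\to\R$ be continuous and let $P\subset\Lambda_v$ be finite. Then
there is $f\in\cF_v$ with $|f-\phi|\le\frac12$ on $\oZ_v$ and $f=\phi$ on $P$.
\end{lemma}

\begin{proof}
It suffices to show that $\cF_v$ separates the points of $\oZ_v$. Indeed, it is
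then dense by the Stone--Weierstrass theorem, and for each $\xi\in P$ it
contains a function $\chi_\xi$ equal to $1$ at $\xi$ and to $0$ on the rest of
$P$. So we can take $f=f_0+\sum_{\xi\in P}(\phi(\xi)-f_0(\xi))\chi_\xi$, with
$f_0\in\cF_v$ close enough to $\phi$.

The indicator function of any point of $Z_v$ lies in $\cF_v$. It remains to
separate points of $\Lambda_v$, so we assume that $G_v$ is infinite.

\smallskip
\emph{Step 1: shadows.}
As $Z_v$ is a $G_v$-orbit, each $x\in Z_v$ is at bounded distance from a
geodesic line with both ends in $\Lambda_v$, and hence from the ray joining $o$
to one of these ends. Call that end $\xi_x$, so that $(x|\xi_x)\ge|x|-C$. For
$A\in\cA_v$ choose $x_A\in A$ with $|x_A|=\lev A$. By \eqref{eq:qc} and
\eqref{eq:hyp}, $(\xi_{x_A}|\xi_y)\ge|x_A|-C$ for all $y\in A$. So for a
suitable constant $L$, the balls $B_x=\Lambda_v\cap B(\xi_x,La^{-|x|})$ satisfy
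\begin{equation}\label{eq:shadow}
 \xi_y\in B_{x_A}\quad\text{whenever }y\in A\in\cA_v.
\end{equation}
If $\eta\in B_x$ and $|x|=n$, then $(x|\eta)\ge n-C$, so $x$ is at bounded
distance from $\eta(n)$ by \eqref{eq:rays}. Thus the balls $B_x$ with $|x|=n$
have bounded overlap, uniformly in $n$.

\smallskip
\emph{Step 2: summability.}
We claim that there is a metric $\theta$ on $\Lambda_v$, inducing its topology,
for which the numbers $r_x=\sup_{\eta\in B_x}\theta(\xi_x,\eta)$ satisfy
\begin{equation}\label{eq:summable}
 \sum_{x\in Z_v}r_x^p<\infty.
\end{equation}
If $\Lambda_v$ has two points, take $\theta=d$; then $r_x=0$ for all but
finitely many $x$. Otherwise $G_v$ is non-elementary and $\Lambda_v$ is
uniformly perfect. Choose $\theta$ quasisymmetrically equivalent to $d$ on
$\Lambda_v$ and Ahlfors $Q$-regular, with $0<Q<p$, and let $\mu$ be the
corresponding measure.

If $\eta\in B_x$ and $\eta'\in\Lambda_v\setminus B_x$, then
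$d(\xi_x,\eta)\le d(\xi_x,\eta')$, so quasisymmetry gives
$\theta(\xi_x,\eta)\le C\theta(\xi_x,\eta')$. Hence $B_x$ contains the open
$\theta$-ball of radius $r_x/C$ about $\xi_x$, and $r_x^Q\preceq\mu(B_x)$. By
bounded overlap, $\sum_{|x|=n}r_x^Q\preceq1$. Quasisymmetries of bounded
uniformly perfect spaces are H\"older continuous \cite[Corollary 11.5]{Hei01},
so $r_x\preceq a^{-\alpha|x|}$ for some $\alpha>0$. Therefore
$\sum_{|x|=n}r_x^p\preceq a^{-\alpha(p-Q)n}$, which proves \eqref{eq:summable}.

\smallskip
\emph{Step 3: extension.}
Given a $1$-Lipschitz function $f$ on $(\Lambda_v,\theta)$, extend it to $Z_v$
by $f(x)=f(\xi_x)$. The extension is continuous, because $x\to\xi\in\Lambda_v$
implies $\xi_x\to\xi$. By \eqref{eq:shadow}, $\osc(f,A)\le2r_{x_A}$ for
$A\in\cA_v$. Each $x$ equals $x_A$ for boundedly many $A$, so $f\in\cF_v$ by
\eqref{eq:summable}. These functions separate the points of $\Lambda_v$.
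\end{proof}

The next lemma is where we use $p>1$.

\begin{lemma}\label{lem:average}
Suppose that $e_-=v$ and $\Lambda_e=\{\xi,\eta\}$. Given $s,t\in\R$ and
$\delta>0$, there is $f\in\cF_v$ with $f(\xi)=s$ and $f(\eta)=t$, which takes
all its values between $s$ and $t$ and satisfies
\[
 \sum_{e':\ e'_-=v,\ \Lambda_{e'}\ne\Lambda_e}\osc(f,\Lambda_{e'})^p<\delta.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:dense} and truncation, some $f_0\in\cF_v$ has all these
properties except perhaps the last. An infinite order element $h\in G_e$ fixes
$v$, $\xi$ and $\eta$, so the same is true of the averages
\[
 f_m=\frac1m\sum_{k=1}^mf_0\circ h^k .
\]

Let $I$ be the set of edges $e'$ with $e'_-=v$ and
$\Lambda_{e'}\notin\{\emptyset,\Lambda_e\}$. The group $\langle h\rangle$ acts
freely on $I$: if $h^ke'=e'$ with $k\ne0$, then $h^{2k}$ fixes both points of
$\Lambda_{e'}$, whereas its only fixed points in $X$ are $\xi$ and $\eta$.
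Consider the operators
\[
 (\Sigma_m\omega)(e')=\frac1m\sum_{k=1}^m\omega(h^ke')
\]
on $\ell^p(I)$. They have norm at most $1$, and by freeness $\Sigma_m$ takes
each standard basis vector to a vector of norm $m^{1/p-1}$, which tends to $0$.
Finitely supported vectors are dense, so $\|\Sigma_m\omega\|_p\to0$ for every
$\omega\in\ell^p(I)$.

Take $\omega(e')=\osc(f_0,\Lambda_{e'})$. This is at most $\osc(f_0,Z_{e'})$ by
continuity, so $\omega\in\ell^p(I)$. As
$\osc(f_m,\Lambda_{e'})\le(\Sigma_m\omega)(e')$, we can take $f=f_m$ for large
$m$.
\end{proof}

\section{Bounding the energy}\label{sec:energy}

We now assemble a function on $Z$ from functions on finitely many vertex
spaces.

\begin{definition}\label{def:patchwork}
A \emph{patchwork} is a finite subtree $S\subset T$ together with functions
$f_v\in\cF_v$, $v\in S$, such that $f_{e_-}=f_{e_+}$ on $\Lambda_e$ for each
edge $e$ of $S$. Its \emph{jump} at $e\in\partial S$ is
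$J_e=\osc(f_{e_-},\Lambda_e)$.
\end{definition}

The sets $Z_v$, $v\in S$, and $U_e$, $e\in\partial S$, partition $Z$. We define
a \emph{completion} $f:Z\to\R$ of the patchwork as follows. On $Z_v$ it equals
$f_v$. On $U_e$ it is constant, equal to the value of $f_{e_-}$ at some point
of $\Lambda_e$, or at some point of $Z_e$ if $\Lambda_e=\emptyset$.

\begin{lemma}\label{lem:energy}
If $f$ is a completion of a patchwork on $S$, and $N$ is as in
Lemma~\ref{lem:edges}(1), then
\[
 \cE(f)\le N\sum_{e\in\partial S}J_e^p .
\]
\end{lemma}

\begin{proof}
Edges inside the sets $U_e$ contribute nothing to $\cE_n(f)$. The sum of
$\osc(f,A)^p$ over all edges $A$ inside the spaces $Z_v$, $v\in S$, is finite,
so their contribution to $\cE_n(f)$ tends to $0$. Every other edge lies above
some $e$ which is an edge of $S$ or belongs to $\partial S$. Let $b_n(e)$ be
the contribution to $\cE_n(f)$ of the edges above $e$. It is a sum of at most
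$N$ terms.

Any sequence of edges above $e$ with levels tending to infinity has a
subsequence along which both endpoints converge to the same point of
$\Lambda_e$. By continuity of the functions $f_v$, it follows that
$b_n(e)\to0$ for each of the finitely many edges $e$ of $S$, and that
\[
 \limsup_{n\to\infty}b_n(e)\le NJ_e^p\quad\text{for each }e\in\partial S.
\]
For $e\in\partial S$, the value of $f$ on $U_e$ lies in the closure of
$f_{e_-}(Z_e)$, so we also have $b_n(e)\le N\osc(f_{e_-},Z_e)^p$ for all $n$.
This bound is summable over $\partial S$, by the definition of $\cF_v$. The
reverse Fatou lemma now gives
\[
 \cE(f)=\limsup_{n\to\infty}\sum_{e\in\partial S}b_n(e)
 \le N\sum_{e\in\partial S}J_e^p.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
\emph{Step 1: a first patchwork.}
Let $S_0$ be the subtree given by Lemma~\ref{lem:edges}(3) for $\phi$. For each
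$v\in S_0$, Lemma~\ref{lem:dense} gives $f_v\in\cF_v$ with
$|f_v-\phi|\le\frac12$ on $\oZ_v$, and with $f_v=\phi$ on $\Lambda_e$ for each
edge $e$ of $S_0$ at $v$. These functions form a patchwork. Its jumps are
$p$-summable, since $J_e\le\osc(f_{e_-},Z_e)$, and $J_e=0$ when
$\Lambda_e=\emptyset$. So there is a finite collection $\cP$ of two-point
subsets of $X$ such that, for $S=S_0$,
\begin{equation}\label{eq:tail}
 \sum_{e\in\partial S,\ \Lambda_e\notin\cP}J_e^p<\frac{\epsilon}{N}.
\end{equation}

\smallskip
\emph{Step 2: repairing finitely many jumps.}
We enlarge the patchwork, keeping $\cP$ fixed and \eqref{eq:tail} true. Suppose
that some $e\in\partial S$ has $\Lambda_e\in\cP$. Add the vertex $w=e_+$ to
$S$, and let $f_w$ be given by Lemma~\ref{lem:average} for the edge $\bar e$,
with the values of $f_{e_-}$ prescribed on $\Lambda_e$. The result is again a
patchwork. The new terms in \eqref{eq:tail} come from edges $e'$ with $e'_-=w$
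and $\Lambda_{e'}\notin\cP$. In particular $\Lambda_{e'}\ne\Lambda_e$, so these
terms add up to less than $\delta$. We choose $\delta$ so small that the strict
inequality \eqref{eq:tail} persists.

By Lemma~\ref{lem:edges}(2), only finitely many edges of $T$ have their limit
set in $\cP$, and each step adds one of them to $S$. So the process stops, at a
patchwork with $\Lambda_e\notin\cP$ for all $e\in\partial S$. Let $f$ be a
completion of it. By Lemma~\ref{lem:energy} and \eqref{eq:tail},
$\cE(f)\le\epsilon$.

\smallskip
\emph{Step 3: comparison with $\phi$.}
On $Z_v$, $v\in S_0$, we have $|f-\phi|\le\frac12$. Any other $x\in Z$ lies in
$U_e$ for some $e\in\partial S_0$. For $y\in Z_e$,
\[
 |f_{e_-}(y)-\phi(x)|\le|f_{e_-}(y)-\phi(y)|+|\phi(y)-\phi(x)|\le1.
\]
So $f_{e_-}$ maps $Z_e\cup\Lambda_e$ into the interval $[\phi(x)-1,\phi(x)+1]$.
Each function added in Step 2 takes its values between the two values
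prescribed by its predecessor. Hence all the functions added beyond $e$ take
values in this interval, and the constants used on $U_e$ in the completion lie
in it too. Thus $|f(x)-\phi(x)|\le1$.
\end{proof}

\end{document}
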